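\documentclass[11pt,a4paper]{article}
\usepackage{a4}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\theenumi}{{\rm(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\title{Distance colouring without one cycle length,\\ by counting walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kang and Pirot determined the order of the largest distance-$t$ chromatic number and index of a graph of maximum degree at most $d$ with no cycle of length $\ell$. It is $d^t/\log d$ for vertex-colouring if $\ell\ge 2t+2$ is even or if $t$ and $\ell\ge 3t$ are odd, and for edge-colouring if $t\ge2$ and $\ell\ge 2t$ is even. We give one short proof for all three upper bounds. It rests on an estimate for the number of walks with both ends in a ball, obtained by induction on the radius. Neither the even cycle theorem nor any lemma on cycles with a chord is needed.
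\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a finite simple graph and $t$ a positive integer. The {\em power} $G^t$ is obtained from $G$ by joining every two vertices at distance at most $t$. The {\em distance-$t$ chromatic number} of $G$ is $\chi_t(G)=\chi(G^t)$, and the {\em distance-$t$ chromatic index} is $\chi'_t(G)=\chi(L(G)^t)$, where $L(G)$ is the line graph. Write $\chi_t(d,\ell)$ and $\chi'_t(d,\ell)$ for the largest values of these parameters over graphs that have maximum degree at most $d$ and are {\em $C_\ell$-free}, meaning that no subgraph is a cycle of length $\ell$. Throughout, $t$ and $\ell$ are fixed and $d\to\infty$.

Greedy colouring shows that both quantities are $O(d^t)$. For which $\ell$ can one save a factor of $\log d$? Johansson~\cite{Joh96} did so for $\chi_1$ with $\ell=3$, and Kang and Pirot~\cite{KaPi16} noted the same for every $\ell\ge 3$. For $\chi'_2$, the saving is due to Mahdian~\cite{Mah00} when $\ell=4$ and to Vu~\cite{Vu02} for all even $\ell$. The case of general $t$ was first studied under girth conditions~\cite{AlMo02,KaKa14,KaPi16}. Kang and Pirot~\cite{KaPi17} then showed that one missing cycle length is enough.

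\begin{theorem}[\cite{KaPi17}]\label{thm:even}
Suppose that $\ell$ is even.
\begin{enumerate}
\item\label{thm:even,vertex} If $t\ge1$ and $\ell\ge 2t+2$, then $\chi_t(d,\ell)=\Theta(d^t/\log d)$.
\item\label{thm:even,edge} If $t\ge2$ and $\ell\ge 2t$, then $\chi'_t(d,\ell)=\Theta(d^t/\log d)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{KaPi17}]\label{thm:odd}
If $t\ge 1$ and $\ell\ge 3t$ are both odd, then $\chi_t(d,\ell)=\Theta(d^t/\log d)$.
\end{theorem}

Our purpose is to give a simpler proof of these theorems. As in~\cite{KaPi17}, the lower bounds come from known graphs of large girth, and the task is to show that $G^t$ or $L(G)^t$ has sparse neighbourhoods. The colouring is then supplied by the following special case of a theorem of Alon, Krivelevich and Sudakov.

\begin{lemma}[\cite{AKS99}]\label{lem:AKS}
Fix $\eps\in(0,1)$. If a graph $\hat G$ has maximum degree at most $\Delta$ and each of its neighbourhoods spans at most $\Delta^{2-\eps}$ edges, then $\chi(\hat G)=O(\Delta/\log\Delta)$ as $\Delta\to\infty$.
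\end{lemma}

\noindent
For readers who want the upper bounds from first principles, the appendix contains a short proof of this lemma, following Hurley and Pirot~\cite{HuPi21}.

In~\cite{KaPi17}, sparsity is established separately for the two parities. For even $\ell$, the authors use the even cycle theorem of Bondy and Simonovits~\cite{BoSi74}, derive an unbalanced version of it from Pikhurko's lemmas on cycles with a chord~\cite{Pik12}, and then go through three cases for vertices and five for edges.\footnote{This describes the January 2017 preprint. As we recall it, the journal version shortens the even case by applying Pikhurko's lemmas directly to the layers of a breadth-first search tree. We have not been able to consult that version.} For odd $\ell$, they sort vertices by the lengths of certain paths starting at them, and count class by class.

We replace all of this by a single estimate, Lemma~\ref{lem:ball}. If $\ell\ge 2h+s$ and $\ell\equiv s\pmod 2$, then only $O(d^{h+s-1})$ walks of length $s$ have both ends in a given ball of radius $h$. The case $h=s=t$ gives Theorem~\ref{thm:odd}. The case $s=2$ and the Cauchy--Schwarz inequality give both parts of Theorem~\ref{thm:even}. The main point of the proof is that we split the branches of a breadth-first search tree into two classes {\em before} looking for a long path. Every path between the classes that avoids the inner layers then closes up through the root, so the path can be found greedily.

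The individual devices are not new. The use of Lemma~\ref{lem:AKS} for powers goes back to Alon and Mohar~\cite{AlMo02}. Closing a path through two branches of a tree is the idea of Bondy and Simonovits~\cite{BoSi74}. It is also used for odd $\ell$ in~\cite{KaPi17}, from where we take the step of discarding walks that enter the inner layers. We recall related arguments on the branches of a tree from Faudree and Simonovits~\cite{FaSi83} and from Collier-Cartaino, Graber and Jiang~\cite{CGJ18}. Random cuts, and deletion followed by greedy embedding, are folklore. Our contribution is Lemma~\ref{lem:ball} and the deduction of all three bounds from it.

Section~\ref{sec:constructions} records the lower bounds and Section~\ref{sec:proofs} contains the new argument.

\section{Constructions}\label{sec:constructions}

We need the same two random constructions as~\cite{KaPi17}. The first is due to Alon and Mohar~\cite{AlMo02} and the second to Kaiser and Kang~\cite[Proposition~3]{KaKa14}.

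\begin{proposition}[\cite{AlMo02,KaKa14}]\label{prop:lower}
Fix $t\ge1$ and $g\ge3$. There is $c>0$ such that, for all large $d$, some graph $G$ of maximum degree at most $d$ and girth at least $g$ has $\chi_t(G)\ge cd^t/\log d$. If $t\ge2$, the same holds with $\chi'_t$ in place of $\chi_t$.
\end{proposition}

\noindent
Taking $g=\ell+1$ gives the lower bounds in Theorems~\ref{thm:even} and~\ref{thm:odd}.

\section{Proofs of Theorems~\ref{thm:even} and~\ref{thm:odd}}\label{sec:proofs}

We begin with some notation. Let $G$ be a $C_\ell$-free graph of maximum degree at most $d$, where $d\ge2$. The {\em ball} $B_h(x)$ consists of the vertices at distance at most $h$ from $x$. It has at most $2d^h$ vertices, of which at most $d^h$ are at distance exactly $h$.

A {\em walk} of length $s$ is a sequence $v_0\dots v_s$ in which consecutive vertices are adjacent. It is a {\em path} if its vertices are distinct. For a vertex set $S$, let $w_s(S)$ be the number of walks of length $s$ in $G$ with $v_0,v_s\in S$. Clearly
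\begin{align}\label{eqn:trivial}
w_s(S)\le |S|d^s\qquad\text{for all }s\ge0.
\end{align}
Implicit constants may depend on $h$, $s$, $t$ and $\ell$, but on nothing else.

Our first lemma says that many walks between two sets force a longer path between them.

\begin{lemma}\label{lem:path}
Let $m\ge s\ge1$ be integers of the same parity, and let $X$ and $Y$ be vertex sets in a graph $H$ of maximum degree at most $d$. If $H$ has no path of length $m$ from $X$ to $Y$, then it has at most $sm(|X|+|Y|)d^{s-1}$ walks of length $s$ from $X$ to $Y$.
\end{lemma}

\begin{proof}
Start with all walks of length $s$ from $X$ to $Y$. Apply the following rule, and its mirror image for final segments, for as long as possible: if an initial segment $v_0\dots v_i$ of a remaining walk, with $0\le i<s$, is continued by fewer than $m$ different vertices $v_{i+1}$ in the remaining walks, then delete all walks with this initial segment.

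For each $i$ there are at most $|X|d^i$ initial segments. Each is used at most once, and deletes at most $md^{s-i-1}$ walks. So the rule deletes at most $sm|X|d^{s-1}$ walks in total, and its mirror image at most $sm|Y|d^{s-1}$. It remains to show that no walk survives.

Suppose otherwise, and let $V_i$ be the set of vertices that occur in position $i$ of a surviving walk. Then $\emptyset\ne V_0\subseteq X$ and $V_s\subseteq Y$. Every vertex of $V_i$ has at least $m$ neighbours in $V_{i+1}$ if $i<s$, and at least $m$ neighbours in $V_{i-1}$ if $i>0$. Start in $V_0$, step to $V_1$ and back to $V_0$ a total of $(m-s)/2$ times, and then step through $V_1,\dots,V_s$. Before each of these $m$ steps, fewer than $m$ vertices other than the current one have been visited, so we can always move to a new vertex. This gives a path of length $m$ from $X$ to $Y$, a contradiction.
\end{proof}

We can now save a factor of $d$ on the bound $O(d^{h+s})$ that~\eqref{eqn:trivial} gives for a ball of radius $h$.

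\begin{lemma}\label{lem:ball}
Let $h\ge0$ and $s\ge1$ satisfy $\ell\ge 2h+s$ and $\ell\equiv s\pmod 2$. Then $w_s(B_h(x))=O(d^{h+s-1})$ for every vertex $x$ of $G$.
\end{lemma}

\begin{proof}
We use induction on $h$. A walk from $x$ to $x$ is determined by its first $s-1$ steps, which settles $h=0$. For $h\ge1$, take a breadth-first search tree on $B_h(x)$ rooted at $x$. Its {\em branches} are the components left when $x$ is deleted. Every walk counted by $w_s(B_h(x))$ is of at least one of three types.
\begin{enumerate}
\item The walk visits $B_{h-1}(x)$. Choosing the position and vertex of such a visit first, we see that there are at most $(s+1)\cdot 2d^{h-1}\cdot d^s$ of these walks.
\item Its ends lie in the same branch. There are at most $d$ branches, and each is contained in $B_{h-1}(y)$ for a neighbour $y$ of $x$. By induction there are $d\cdot O(d^{h+s-2})$ of these walks.
\item\label{type:cross} It lies in $H=G-B_{h-1}(x)$ and its ends lie in different branches.
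\end{enumerate}
Let $T$ be the number of walks of type~\ref{type:cross}. Colour each branch red or blue, independently and uniformly at random. Let $X$ and $Y$ be the sets of red and blue vertices, respectively, at distance exactly $h$ from $x$. A walk of type~\ref{type:cross} goes from $X$ to $Y$ with probability $1/4$, so we may fix a colouring for which at least $T/4$ of them do.

For $a\in X$ and $b\in Y$, the tree path from $a$ to $b$ passes through $x$. It has length $2h$ and meets $H$ only in $a$ and $b$. As $G$ is $C_\ell$-free, $H$ therefore has no path of length $m=\ell-2h$ from $X$ to $Y$. Since $|X|+|Y|\le d^h$, Lemma~\ref{lem:path} gives $T/4\le s\ell d^{h+s-1}$. So each type contributes $O(d^{h+s-1})$.
\end{proof}

When $\ell$ is even, walks of length two control walks of every length. Suppose that $\ell\ge 2h+2$ is even and that $S=B\cup B'$, where $B$ and $B'$ are balls of radius $h$, possibly equal. The adjacency matrix $M$ of $G$ is symmetric and has operator norm at most $d$. Writing $\one_S$ for the indicator vector of $S$, Lemma~\ref{lem:ball} with $s=2$ gives
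\[
\|M\one_S\|\le\|M\one_B\|+\|M\one_{B'}\|=w_2(B)^{1/2}+w_2(B')^{1/2}=O(d^{(h+1)/2}).
\]
By the Cauchy--Schwarz inequality, for every $s\ge1$,
\begin{align}\label{eqn:even}
w_s(S)=\langle\one_S,M^s\one_S\rangle\le |S|^{1/2}\,d^{s-1}\,\|M\one_S\|=O(d^{h+s-1/2}).
\end{align}

Both $G^t$ and $L(G)^t$ have maximum degree at most $\Delta=4d^t$. To prove the upper bounds, it is enough to show that each neighbourhood in the relevant power spans $O(d^{2t-1/2})$ edges. Indeed, for large $d$, Lemma~\ref{lem:AKS} then applies with $\eps=1/(4t)$.

\begin{proof}[Proof of Theorems~\ref{thm:even}\ref{thm:even,vertex} and~\ref{thm:odd}]
The neighbourhood of $x$ in $G^t$ spans at most $\sum_{s=1}^t w_s(B_t(x))$ edges. The terms with $s<t$ are $O(d^{2t-1})$ by~\eqref{eqn:trivial}. If $\ell\ge2t+2$ is even, then the last term is $O(d^{2t-1/2})$ by~\eqref{eqn:even} with $h=s=t$. If $t$ and $\ell\ge3t$ are odd, then it is $O(d^{2t-1})$ by Lemma~\ref{lem:ball} with $h=s=t$.
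\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}\ref{thm:even,edge}]
Let $e=xy$ be an edge of $G$, and put $S=B_{t-1}(x)\cup B_{t-1}(y)$. Every neighbour of $e$ in $L(G)^t$ has an endpoint in $S$. Two such neighbours at distance $j$ in $L(G)$ are the first and last edges of a path of length $j+1$ in $G$. For suitable $a,b\in\{0,1\}$, trimming $a$ edges from the start of this path and $b$ from its end leaves a walk with both ends in $S$. The trimmed edges can be restored in at most $d^{a+b}$ ways. Hence the neighbourhood of $e$ spans at most
\[
\sum_{j=1}^t\ \sum_{a,b\in\{0,1\}} d^{a+b}\,w_{j+1-a-b}(S)
\]
edges. The terms with $j<t$ are $O(d^{2t-1})$ by~\eqref{eqn:trivial}. For $j=t$ the walks have length at least $t-1\ge1$. Since $\ell\ge2t$ is even, \eqref{eqn:even} applies with $h=t-1$ and shows that these terms are $O(d^{2t-1/2})$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

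Lemma~\ref{lem:AKS} is also true for list colouring~\cite{Vu02,HuPi21}, so the argument recovers the list versions of Theorems~\ref{thm:even} and~\ref{thm:odd} mentioned in~\cite{KaPi17}.

The even cycle theorem was an ingredient of the original proof. Here its regular case is a by-product. If $G$ is $d$-regular, then the vector $M\one_{B_h(x)}$ is supported on $B_{h+1}(x)$ and its entries sum to $d|B_h(x)|$. Thus
\[
d^2|B_h(x)|^2\le |B_{h+1}(x)|\,w_2(B_h(x)).
\]
If $G$ is also $C_{2k}$-free, then applying Lemma~\ref{lem:ball} for $h=0,\dots,k-1$ in turn shows that $G$ has $\Omega(d^k)$ vertices.

The thresholds $2t+2$, $2t$ and $3t$ are the values of $2h+s$ at $(h,s)=(t,2)$, $(t-1,2)$ and $(t,t)$. Kang and Pirot asked whether they can be lowered, and our proof does not answer this. For odd $t$, they described graphs with no odd cycle shorter than $3t$ whose $t$-th powers have dense neighbourhoods. So the hypothesis of Lemma~\ref{lem:ball} is best possible when $h=s$ is odd, and lowering $3t$ would take more than a better count of walks.

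\appendix
\section{Proof of Lemma~\ref{lem:AKS}}

This is the argument of Hurley and Pirot~\cite{HuPi21}, which builds on the counting method of Rosenfeld~\cite{Ros20}. We have only relaxed the constants.

Let $\Delta$ be large, and set $q=\lceil 16\Delta/(\eps\log\Delta)\rceil$ and $\lambda=\Delta^{1-\eps/3}$, where the logarithm is natural. Let $c(H)$ be the number of proper $q$-colourings of $H$, with $c(H)=1$ if $H$ has no vertices. We show by induction on $|V(H)|$ that
\[
c(H)\ge\lambda\, c(H-v)
\]
for every induced subgraph $H$ of $\hat G$ and every $v\in V(H)$. This implies $c(\hat G)>0$.

By induction $H-v$ has a proper $q$-colouring. Choose one uniformly at random, and let $Z$ be the number of colours absent from $N=N_H(v)$. Then $c(H)/c(H-v)=\mathbb{E}Z$. For $u\in N$, let $d_u$ be its degree in $H[N]$, and let $L_u$ be the set of colours absent from its neighbours in $H-v-N$. Call $u$ {\em poor} if $|L_u|<2d_u+2$.

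A colouring of $H-v-u$ that makes $u$ poor has fewer than $2d_u+2$ extensions to $u$. By induction, $u$ is therefore poor with probability at most $(2d_u+2)/\lambda$. The expected number of poor vertices is at most $(4\Delta^{2-\eps}+2\Delta)/\lambda\le q/4$. So with probability at least $1/2$ there are at most $q/2$ of them.

Condition on any colouring of $H-v-N$ for which this happens, which determines the sets $L_u$, and also on the colours of the poor vertices. The set $Q$ of colours absent from the poor vertices has size at least $q/2$. Let $R$ consist of the other vertices of $N$. Go through $R$ in a fixed order, recolouring each vertex uniformly from the colours not currently on its neighbours in $H-v$. Each step preserves the conditional distribution.

The options for $u\in R$ lie in $L_u$, and there are at least $|L_u|-d_u\ge|L_u|/2+1$ of them. Whatever the earlier choices, $u$ thus avoids a given colour of $L_u$ with probability at least $(1+2/|L_u|)^{-1}\ge\exp(-2/|L_u|)$. So a colour $\alpha\in Q$ ends up absent from $N$ with probability at least $\exp(-p_\alpha)$, where
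\[
p_\alpha=\sum_{u\in R:\ \alpha\in L_u}\frac{2}{|L_u|}.
\]
Since $\sum_{\alpha\in Q}p_\alpha\le2\Delta$, convexity shows that the conditional expectation of $Z$ is at least $|Q|\exp(-2\Delta/|Q|)\ge(q/2)\exp(-4\Delta/q)$. We conclude that $\mathbb{E}Z\ge(q/4)\Delta^{-\eps/4}\ge\lambda$.\qed

\end{document}
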